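\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{pro}{Proposition}[section]
\newtheorem{Lem}[pro]{Lemma}
\newtheorem{Theo}[pro]{Theorem}
\newtheorem*{Theoetoile}{Theorem}
\theoremstyle{definition}
\newtheorem{Defi}[pro]{Definition}
\newtheorem{Rem}[pro]{Remark}
\numberwithin{equation}{section}

\title[The weak Lefschetz property by counting roots]{The weak Lefschetz
property for a class of Gorenstein algebras of codimension three, by counting
roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the weak Lefschetz property for the Artinian
Gorenstein algebras that Mir\'o-Roig and Tran studied in connection with
Ap\'ery sets of numerical semigroups. The proof treats all values of the
parameters at once. It uses only linear algebra and the fact that the number
of roots of a nonzero polynomial is at most its degree.\\
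{\footnotesize \textsc{Keywords}: Ap\'ery set, Artinian Gorenstein algebras,
interpolation, weak Lefschetz property.}\\
\texttt{MSC2020}: primary 13E10; secondary 13H10.
\end{abstract}

\maketitle

\section{Introduction}

A graded Artinian algebra $A$ has the weak Lefschetz property (WLP) if, for a
suitable linear form $L$, each map $\times L\colon [A]_i\to[A]_{i+1}$ is
injective or surjective. Over a field $K$ of characteristic zero, this holds
for monomial complete intersections \cite{Stanley} and for all complete
intersections of codimension three \cite{HMNW}. It is conjectured for every
Artinian Gorenstein algebra of codimension three; see \cite{BMMNZ} for partial
results and \cite{Javadekar} for a recent account.

Numerical semigroups supply a test family for this conjecture. If $P$ is a
numerical semigroup with minimal generators $a_1<a_2<a_3<a_4$, then its
\textit{Ap\'ery set} $\{w\in P\mid w-a_1\notin P\}$ indexes a basis of the
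local ring $K[T^{a_1},\ldots,T^{a_4}]/(T^{a_1})$. By a theorem of Guerrieri
\cite[Section~5]{Guerrieri}, when the associated graded ring of this local
ring is Gorenstein but not a complete intersection, it is the quotient of
$R=K[x,y,z]$ by an ideal
\begin{equation}\label{ideal}
\begin{gathered}
I=(x^a,\ y^b-x^\alpha z^\gamma,\ z^c,\ x^{a-\alpha}y^{b-\beta},\
y^{b-\beta}z^{c-\gamma}),\\
1\leq\alpha<a,\qquad 1\leq\beta<b,\qquad 1\leq\gamma<c,\qquad
\alpha+\gamma=b.
\end{gathered}
\end{equation}

The main theorem of Mir\'o-Roig and Tran \cite{MRT1} states that $R/I$ has the
WLP if $\min\{a,b,c\}\leq 3$. Their proof is a case analysis of Hilbert
functions, Hessians and determinants. In \cite{MRT2} they shortened it and
raised the bound to five. The simplest earlier proof that we know is due to
Gasanova, Lundqvist and Nicklasson \cite[Section~3]{GLN}, who obtain even the
strong Lefschetz property, for all $a,b,c$ and for analogous ideals in more
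variables. Their argument has four ingredients: a Gr\"obner basis of $I$;
Wiebe's theorem \cite{Wiebe} that an ideal inherits the Lefschetz properties
from its initial ideal; a gluing theorem for monomial algebras with symmetric
Hilbert series; and Stanley's theorem \cite{Stanley}, applied to the two
complete intersections that are glued.

Our aim is a proof of the WLP which needs none of these ingredients, computes
no Hilbert function and quotes no result on Lefschetz properties. The bound on
$\min\{a,b,c\}$ plays no role in it, so we prove the theorem of \cite{MRT1} in
the following form (see Theorem~\ref{main}).

\begin{Theoetoile}
In characteristic zero, $R/I$ has the WLP for every ideal $I$ as in
\eqref{ideal}.
\end{Theoetoile}

By duality, it suffices to show that the restriction of $I$ to some line
contains all binary forms of one particular degree. This is an open condition
on the generators, so we may check it after letting the line tend to $x=z$,
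without knowing whether the family is flat. In the limit, the five generators
say that a polynomial in one variable has too many roots.

Several of the ideas involved are borrowed. The reduction to one degree is
standard \cite[Proposition~2.1]{MMN}, and it is combined with restriction to a
fixed line in \cite{MRT1,MRT2}. Discarding the term $x^\alpha z^\gamma$ goes
back to \cite{GLN}: our limit ideal is a restriction of their initial ideal,
and our two root counts correspond to their two complete intersections. The
passage from powers of linear forms to orders of vanishing is classical
apolarity (see \cite{EI}), and it leads here to a two-point interpolation
problem of the kind studied by P\'olya \cite{Polya}. Our contribution is only
the simpler proof; we do not reprove the strong Lefschetz property.

\section{Artinian Gorenstein algebras and the WLP}

This section fixes the terminology and proves the criterion that we will apply.
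Let $A=\bigoplus_{i\geq0}[A]_i$ be a standard graded Artinian $K$-algebra.

\begin{Defi}
A form $L\in[A]_1$ is a \textit{Lefschetz element} of $A$ if, for every $i$,
the map $\times L\colon[A]_i\to[A]_{i+1}$ is injective or surjective. The
algebra $A$ has the \textit{WLP} if it has a Lefschetz element.
\end{Defi}

The only feature of a Gorenstein algebra of socle degree $D$ that matters for
us is the duality
\begin{equation}\label{duality}
f\cdot[A]_{D-i}\neq0\qquad\text{for all $i$ and all nonzero $f\in[A]_i$.}
\end{equation}
We will verify it directly for our algebras.

\begin{pro}[{cf.\ \cite[Proposition~2.1]{MMN}}]\label{criterion}
Assume that $A$ satisfies \eqref{duality}, and set
$d=\lfloor D/2\rfloor+1$. If $L\in[A]_1$ and $[A/LA]_d=0$, then $L$ is a
Lefschetz element.
\end{pro}

\begin{proof}
As $A/LA$ is standard graded, $[A]_j=L[A]_{j-1}$ for all $j\geq d$. Thus
$\times L\colon[A]_i\to[A]_{i+1}$ is surjective for $i\geq d-1$. Now let
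$i<d-1$, so that $D-i\geq d$. If $f\in[A]_i$ and $Lf=0$, then
$f[A]_{D-i}=fL[A]_{D-i-1}=0$, and $f=0$ by \eqref{duality}.
\end{proof}

\section{The WLP for the algebras associated to Ap\'ery sets}

Let $K$ have characteristic zero and let $I$ be as in \eqref{ideal}. We write
\[
A=R/I,\qquad s=b-\beta,\qquad D=a+c+s-3,\qquad d=\lfloor D/2\rfloor+1.
\]
It is known that $A$ is Gorenstein of socle degree $D$
\cite[Proposition~3.1]{MRT1}. We begin with a direct proof of the part that we
need. The absence of cancellation on which it rests is also used in
\cite[Section~3]{GLN}.

\begin{pro}\label{gorenstein}
The algebra $A$ satisfies \eqref{duality}.
\end{pro}

\begin{proof}
Set $G=R/(x^a,\,y^b-x^\alpha z^\gamma,\,z^c)$. In $G$ we have
$x^{a-\alpha}y^b=y^bz^{c-\gamma}=0$, so $y^\beta I$ maps to zero in $G$. Since
$y^b-x^\alpha z^\gamma$ is monic in $y$, the set $\mathcal B$ of monomials
dividing $\omega=x^{a-1}y^{b-1}z^{c-1}$ is a basis of $G$. Multiplication by
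$x$, $y$ or $z$ sends each element of $\mathcal B$ to zero or to an element of
$\mathcal B$, and the nonzero images are distinct. The same then holds for
multiplication by any monomial, so such a multiplication causes no
cancellation.

Represent a nonzero element of $[A]_i$ by a linear combination $f$ of elements
of $\mathcal B$ of degree $i$. Some monomial $\mu=x^py^qz^r$ of $f$ is not in
$I$. In $G$,
\[
y^\beta\mu=\begin{cases}
x^py^{q+\beta}z^r&\text{if } q<s,\\
x^{p+\alpha}y^{q-s}z^{r+\gamma}&\text{if } q\geq s.
\end{cases}
\]
This monomial lies in $\mathcal B$, because for $q\geq s$ the condition
$\mu\notin I$ forces $p<a-\alpha$ and $r<c-\gamma$. Hence
$\nu y^\beta\mu=\omega$ in $G$ for a monomial $\nu$ of degree $D-i$. As there
is no cancellation, $y^\beta\nu f\neq0$ in $G$, and therefore
$\nu f\notin I$.
\end{proof}

Next we restrict $I$ to a line. Put $S=K[x,z]$ and $\ell=z-x$. For $t\in K$,
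let $L_t=\ell-ty$ and
\[
J_t=(x^a,\ \ell^b-t^bx^\alpha z^\gamma,\ z^c,\ x^{a-\alpha}\ell^s,\
z^{c-\gamma}\ell^s)\subset S.
\]
The substitution $y=\ell/t$ gives
\begin{equation}\label{restriction}
A/L_tA\cong S/J_t\qquad\text{for } t\neq0.
\end{equation}
The ideal $J_t$ also makes sense at $t=0$, where it is easy to handle.

\begin{Lem}\label{roots}
One has $[J_0]_d=[S]_d$.
\end{Lem}

\begin{proof}
Let $\varphi\colon[S]_d\to K$ be a linear map vanishing on $[J_0]_d$. We must
show that $\varphi=0$. The forms $x^{d-j}\ell^j$ are a basis of $[S]_d$, so it
is enough to show that the polynomial
\[
g(u)=\varphi\big((x+u\ell)^d\big)
=\sum_{j=0}^d\binom dj\varphi(x^{d-j}\ell^j)\,u^j\in K[u]
\]
is zero. From $\ell^b\in J_0$ we get $\deg g<b$. Since $x+\ell=z$, for
$0\leq j\leq d$ we have
\[
g^{(j)}(0)=\frac{d!}{(d-j)!}\,\varphi(x^{d-j}\ell^j),\qquad
g^{(j)}(1)=\frac{d!}{(d-j)!}\,\varphi(z^{d-j}\ell^j).
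\]
Set $m=d-a+1$ and $n=d-c+1$. The inequality $2d\geq D+1$ reads $m+n\geq s$,
and the other four generators of $J_0$ give
\begin{align*}
g^{(j)}(0)&=0\quad\text{for } 0\leq j<m\ \text{ and for } s\leq j<m+\alpha,\\
g^{(j)}(1)&=0\quad\text{for } 0\leq j<n\ \text{ and for } s\leq j<n+\gamma.
\end{align*}
We count the roots at $0$ and $1$ with multiplicity. (An empty range gives a
nonpositive lower bound for a multiplicity, which is still valid.) The
polynomial $g^{(s)}$ has degree less than $b-s$, and it has at least
\[
(m+\alpha-s)+(n+\gamma-s)=(m+n-s)+(b-s)\geq b-s
\]
roots. Thus $g^{(s)}=0$, that is, $\deg g<s$. But $g$ has at least
$m+n\geq s$ roots, so $g=0$.
\end{proof}

The main result follows by moving $t$ away from zero.

\begin{Theo}\label{main}
For all but finitely many $t\in K$, the form $L_t=z-x-ty$ is a Lefschetz
element of $R/I$. In particular, $R/I$ has the WLP.
\end{Theo}

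\begin{proof}
The space $[J_t]_d$ is spanned by the monomial multiples of degree $d$ of the
five generators of $J_t$. Their coefficient vectors are the columns of a matrix
$M(t)$ with $d+1$ rows, whose entries are integer polynomials in $t$. By
Lemma~\ref{roots}, some minor of order $d+1$ is nonzero at $t=0$. It is
therefore nonzero for all but finitely many $t$ in the infinite field $K$. For
any such $t\neq0$, we get $[A/L_tA]_d=0$ from \eqref{restriction}. By
Propositions~\ref{criterion} and~\ref{gorenstein}, $L_t$ is a Lefschetz
element.
\end{proof}

\begin{Rem}
Let $p>d$ be a prime. Since $\deg g\leq d$, the proof of Lemma~\ref{roots} only
requires $d!$ to be invertible in $K$. Hence Theorem~\ref{main} also holds over
infinite fields of characteristic $p$. Moreover, $M(p)\equiv M(0)\pmod p$, so
the lemma over $\mathbb F_p$ shows that the integer matrix $M(p)$ has rank
$d+1$. In characteristic zero, $z-x-py$ is thus an explicit Lefschetz element
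of $R/I$.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{BMMNZ}
M.~Boij, J.~Migliore, R.~M. Mir\'o-Roig, U.~Nagel and F.~Zanello,
On the weak Lefschetz property for Artinian Gorenstein algebras of codimension
three, \textit{J. Algebra} 403 (2014), 48--68.

\bibitem{EI}
J.~Emsalem and A.~Iarrobino,
Inverse system of a symbolic power,~I,
\textit{J. Algebra} 174 (1995), 1080--1090.

\bibitem{GLN}
O.~Gasanova, S.~Lundqvist and L.~Nicklasson,
On decomposing monomial algebras with the Lefschetz properties,
\textit{J. Pure Appl. Algebra} 226 (2022), 106968; arXiv:2006.14453.

\bibitem{Guerrieri}
L.~Guerrieri,
Lefschetz properties of Gorenstein graded algebras associated to the Ap\'ery
set of a numerical semigroup, \textit{Ark. Mat.} 57 (2019), 85--106.

\bibitem{HMNW}
T.~Harima, J.~Migliore, U.~Nagel and J.~Watanabe,
The weak and strong Lefschetz properties for Artinian $K$-algebras,
\textit{J. Algebra} 262 (2003), 99--126.

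\bibitem{Javadekar}
O.~Javadekar,
On the weak Lefschetz property of Artinian Gorenstein algebras of codimension
three in arbitrary characteristic, arXiv:2608.27232 (2026).

\bibitem{MMN}
J.~Migliore, R.~M. Mir\'o-Roig and U.~Nagel,
Monomial ideals, almost complete intersections and the weak Lefschetz
property, \textit{Trans. Amer. Math. Soc.} 363 (2011), 229--257.

\bibitem{MRT1}
R.~M. Mir\'o-Roig and Q.~H. Tran,
The weak Lefschetz property for Artinian Gorenstein algebras of codimension
three, arXiv:1912.04866 (2019).

\bibitem{MRT2}
R.~M. Mir\'o-Roig and Q.~H. Tran,
The weak Lefschetz property of Gorenstein algebras of codimension three
associated to the Ap\'ery sets, arXiv:2007.02485 (2020).

\bibitem{Polya}
G.~P\'olya,
Bemerkung zur Interpolation und zur N\"aherungstheorie der Balkenbiegung,
\textit{Z. Angew. Math. Mech.} 11 (1931), 445--449.

\bibitem{Stanley}
R.~P. Stanley,
Weyl groups, the hard Lefschetz theorem, and the Sperner property,
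\textit{SIAM J. Algebraic Discrete Methods} 1 (1980), 168--184.

\bibitem{Wiebe}
A.~Wiebe,
The Lefschetz property for componentwise linear ideals and Gotzmann ideals,
\textit{Comm. Algebra} 32 (2004), 4601--4611.

\end{thebibliography}

\end{document}
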